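\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{icor}{Corollary}
\newtheorem*{pb*}{\textit{Question}}
\numberwithin{equation}{subsection}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\CS}{CS}
\DeclareMathOperator{\Ori}{Or}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

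\title[Arithmetic Chern--Simons invariants]
{Realization of arithmetic Chern--Simons invariants over number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{\textit{Key words}: arithmetic Chern--Simons invariants, unramified extensions, Artin--Verdier duality, arithmetic surfaces, Hurwitz schemes}
\thanks{\textit{MSC 2020}: 11R34 (11R32, 14F20, 14H30)}

\maketitle

{\small
\textsc{Abstract.}
Let $k$ be a totally imaginary number field with exactly $w$ roots of unity, and let $G$ be a finite group. An unramified $G$-extension of a finite extension $K$ of $k$ has a fundamental class in $H_3(G,\Z/w)$. Its values on $3$-cocycles are Kim's arithmetic Chern--Simons invariants. We prove that every element of $H_3(G,\Z/w)$ is such a class, and that $[K:k]$ can be any sufficiently large integer.

In particular, for every finite group, every nonzero cohomology class of degree $3$ has a nonzero invariant over some number field. We also obtain, for every odd prime $p$, the examples of degree prime to $p$ asked for by Bleher, Chinburg, Greenberg, Kakde, Pappas and Taylor.
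\par}

\tableofcontents

\section*{Introduction}

\subsection*{Chern--Simons invariants, for 3-manifolds and for number fields}

Let $G$ be a finite group. A closed connected oriented $3$-manifold $M$ and a homomorphism $\rho:\pi_1(M)\to G$ determine a class $\rho_*[M]\in H_3(G,\Z)$. The values of $3$-cocycles on this class are the Chern--Simons invariants of $\rho$. It is classical that every element of $H_3(G,\Z)$ is obtained in this way \cite{Thom}.

Kim \cite{Kim} introduced the arithmetic counterpart. Fix a totally imaginary number field $k$. Let $\mu$ be its group of roots of unity, with trivial action of $G$, and let $w$ be the order of $\mu$. For a finite extension $K/k$, put $X_K=\Spec O_K$. Class field theory gives an isomorphism $\tr_K:H^3(X_K,\Gm)\to\Q/\Z$. To a continuous homomorphism $\rho:\pi_1(X_K)\to G$ we attach the composite
$$\CS(\rho):H^3(G,\mu)\xrightarrow{\ \rho^*\ }H^3(X_K,\mu)\longrightarrow H^3(X_K,\Gm)\xrightarrow{\ \tr_K\ }\Q/\Z.$$
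It is an element of the group
$$\Ori(G,k)=\Hom(H^3(G,\mu),\Q/\Z).$$
Following Sawin and Wood \cite{SW}, we call the elements of this group \emph{orientations}. A generator of $\mu$ identifies $\Ori(G,k)$ with $H_3(G,\Z/w)$.

If $n\mid w$ and $c\in H^3(G,\mu_n)$, the \emph{arithmetic Chern--Simons invariant} $\CS_c(\rho)\in\frac1n\Z/\Z$ is the value of $\CS(\rho)$ on the image of $c$. The homomorphism $\rho$ is surjective exactly when it describes an everywhere unramified field extension of $K$ with group $G$.

\begin{pb*}
Which orientations come from unramified $G$-extensions of number fields? In particular, for which pairs $(G,c)$ can the invariant $\CS_c$ be nonzero?
\end{pb*}

\subsection*{Known cases}

Chung, D.~Kim, M.~Kim, Park and Yoo \cite{CKKPY} found infinite families of nonzero invariants for $n=2$ and $G=\Z/2$, $(\Z/2)^2$, $S_4$. Bleher, Chinburg, Greenberg, Kakde, Pappas and Taylor \cite[Theorem 1.2]{BCGKPT} treated $G=\Z/n$. Lee and Park \cite{LP} extended their result to certain cocycles on further groups, among them the semidirect products $H\rtimes\Z/n$. Formulas for the relevant cup products were given by Ahlqvist and Carlson \cite{AC}.

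In the examples of \cite{BCGKPT} with nonzero invariant, $n$ divides $[K:\Q]$. The authors ask for examples in which $n$ is a prime not dividing this degree \cite[Remark 1.14]{BCGKPT}.

Orientations also enter arithmetic statistics in the presence of roots of unity. See Lipnowski, Sawin and Tsimerman \cite{LST} for bilinear invariants of class groups, and \cite{SW} for non-abelian unramified extensions.

\subsection*{Function fields versus number fields}

The same invariants exist for curves over finite fields. There one can use topology, because curves vary in moduli spaces. Our method is to place finitely many such curves in the fibers of a single arithmetic surface with an \'etale $G$-cover. On this surface the invariants depend only on the linear equivalence class of a divisor. Vertical divisors can then be exchanged for horizontal ones, that is, for number fields.

\subsection*{Main results}

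We answer the question for all finite groups. The first theorem concerns curves over finite fields.

\begin{thmA}
Let $\ell$ be a prime and let $c\in H^3(G,\mu)$ be a nonzero class of $\ell$-power order. Then there exist a finite field $\F$ which is an $O_k[1/\ell]$-algebra, a smooth projective geometrically connected curve $\Gamma$ over $\F$, and a $G$-torsor on $\Gamma$, such that the pull-back of $c$ to $H^3(\Gamma,\mu)$ is nonzero.
\end{thmA}

\begin{thmB}
Let $k$ be a totally imaginary number field and let $G$ be a finite group. There is an integer $d_0=d_0(G,k)$ with the following property. Let $s\in\Ori(G,k)$, let $d\geqslant d_0$, and let $k'/k$ be a finite extension. Then there exist an extension $K/k$ of degree $d$ and a surjection $\rho:\pi_1(X_K)\to G$ such that
$$\CS(\rho)=s.$$
One can take $K$ linearly disjoint from $k'$ over $k$, and such that the Galois closure of $K/k$ has group $S_d$.
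\end{thmB}

By varying $k'$, one gets infinitely many such fields in each large degree.

\begin{icor}\label{cor1}
Let $n\geqslant2$ and let $G$ be a finite group. Every homomorphism $H^3(G,\mu_n)\to\frac1n\Z/\Z$ is of the form $c\mapsto\CS_c(\rho)$, for infinitely many totally imaginary fields $K\supset\mu_n$ and surjections $\rho:\pi_1(X_K)\to G$. In particular $\CS_c$ vanishes identically only for $c=0$.
\end{icor}

The next statement settles the question of \cite{BCGKPT} for every odd prime. (For the prime $2$, a totally imaginary field always has even degree.)

\begin{icor}\label{cor2}
Let $p$ be an odd prime and let $c$ be a generator of $H^3(\Z/p,\mu_p)$. There are infinitely many number fields $K\supset\mu_p$ with $p\nmid[K:\Q]$ which admit a surjection $\rho:\pi_1(X_K)\to\Z/p$ with $\CS_c(\rho)\neq0$.
\end{icor}

\subsection*{Organization of the article}

Section \ref{notation} collects the arithmetic and topological facts that we use. Theorem A is proved in \S\ref{finite}. In \S\ref{passage} we deduce Theorem B and the corollaries. Section \ref{remarks} contains further consequences and describes what is left open.

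\section{Notation and preliminaries}\label{notation}

We keep $k$, $\mu$, $w$ and $G$ as in the introduction, and we write $B=\Spec O_k$. We assume $G\neq1$, the other case being trivial. We fix an embedding $\bar k\subset\C$.

Cohomology of schemes is \'etale cohomology. A $G$-torsor on a scheme or a space $Y$ induces maps $H^i(G,A)\to H^i(Y,A)$ for every abelian group $A$. When the torsor is understood, we write $c_Y$ for the image of a class $c$.

By an \emph{arithmetic surface} we mean a regular integral scheme $S$ of dimension $2$, projective and flat over $B$, with geometrically connected generic fiber $S_k$. A prime divisor on $S$ is \emph{horizontal} if it dominates $B$, and \emph{vertical} otherwise. The degree of a line bundle on $S$ is its degree on $S_k$.

\subsection{The trace map}\label{trace}

Let $K$ be a totally imaginary number field. The isomorphism $\tr_K$ is characterized as follows: for every closed point $x\in X_K$, the composite
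$$\Br(K_x)\simeq H^3_x(X_K,\Gm)\longrightarrow H^3(X_K,\Gm)\xrightarrow{\ \tr_K\ }\Q/\Z$$
is the local invariant. See \cite{Mazur} and \cite[II, \S\S1--3]{Milne}. We shall use two consequences.

\begin{enumerate}
\item[(T1)] For a finite extension $K/k$ we have $\tr_K=\tr_k\circ N_{K/k}$, because corestriction preserves local invariants.
\item[(T2)] If $\fq\in B$ is a closed point not dividing $n$, then $H^3_\fq(B,\mu_n)=\Br(k_\fq)[n]$ injects into $H^3(B,\Gm)$.
\end{enumerate}

\subsection{Hilbert's irreducibility theorem}

\begin{lem}\label{HIT}
Let $C_i\to\PP^1_k$ be finitely many finite morphisms from integral curves, not necessarily geometrically integral. Every coset of a nonzero ideal of $O_k$ contains an element $t$ such that the fiber of each $C_i$ at $t$ is the spectrum of a field.
\end{lem}

\begin{proof}
The coset contains a progression $t_0+a\Z$ with $a\in\Z\setminus\{0\}$. Substitute $t=t_0+au$, and use that every Hilbert subset of $k$ contains infinitely many rational integers \cite[Chapter 9]{Lang}.
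\end{proof}

\subsection{Coverings of surfaces and of 3-manifolds}

Let $\Sigma_g$ be a closed connected oriented surface of genus $g$ with a base point. The following theorem is due to Livingston \cite{Livingston} in its stable form. The passage to a fixed large genus is due to Dunfield and Thurston \cite[\S6]{DT}.

\begin{thm}\label{stable}
For $g$ sufficiently large, the map $\rho\mapsto\rho_*[\Sigma_g]$ induces a bijection from the set of orbits of the pointed mapping class group on the surjections $\pi_1(\Sigma_g)\to G$ to the group $H_2(G,\Z)$.
\end{thm}

The next lemma is a simple variant of the domination of $3$-manifolds by surface bundles, for which see Boileau and Wang \cite{BW}.

\begin{lem}\label{bundle}
Let $z\in H_3(G,\Z)$. There exist an oriented bundle $N\to S^1$ with fiber $\Sigma_g$ for some $g\geqslant2$, a section of this bundle, and a $G$-torsor on $N$, such that:
\begin{enumerate}
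\item the torsor is trivial on the section and connected on each fiber;
\item the classifying map $N\to K(G,1)$ sends $[N]$ to $z$.
\end{enumerate}
\end{lem}

\begin{proof}
Represent $z$ by a map $u:M\to K(G,1)$ from a closed connected oriented $3$-manifold \cite{Thom}. By Alexander's theorem \cite{Alexander}, $M$ has an open book decomposition
$$M=T_\phi\cup(\partial F\times D^2).$$
Here $F$ is a compact connected oriented surface with nonempty boundary, and $T_\phi$ is the mapping torus of a diffeomorphism $\phi$ of $F$ which is the identity near $\partial F$. After a homotopy, the restriction of $u$ to $\partial F\times D^2$ factors through $\partial F$.

Take a copy of one page $F$, with the opposite orientation and with the map $u|_F$. Form its connected sum with a closed surface of genus at least $2$, mapped to $K(G,1)$ surjectively on fundamental groups. We obtain a surface $F'$ with boundary $\partial F$, and a map $u':F'\to K(G,1)$ which agrees with $u$ on $\partial F$. Put
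$$N=T_\phi\cup(F'\times S^1).$$
Map $N$ to $K(G,1)$ by $u$ on the first piece and by $u'\circ\mathrm{pr}_1$ on the second. Then $N$ is the mapping torus of $\phi\cup\mathrm{id}$ on $F\cup F'$. A point of $F'$ gives a section, and (1) holds.

Up to sign, the difference of the images of $[N]$ and $[M]$ is the image of the fundamental class of
$$(F'\times S^1)\cup(\partial F\times D^2)=\partial(F'\times D^2).$$
It is zero, since $u'\circ\mathrm{pr}_1$ is defined on $F'\times D^2$.
\end{proof}

\section{Curves over finite fields}\label{finite}

In this section we prove Theorem A. Let $n$ be the largest power of $\ell$ dividing $w$. Thus $\mu_n$ is the $\ell$-primary part of $\mu$, and $\mu_{\ell n}\not\subset k$.

\subsection{Hurwitz schemes}\label{hurwitz}

For $g\geqslant2$, let $M_g'$ be the $k$-scheme which classifies smooth projective curves $C$ of genus $g$ with a marked point and a basis of $H^0(C,\omega_C^{\otimes3})$. It is a torsor under a general linear group over the stack $\mathcal{M}_{g,1}$. Hence it is smooth and geometrically connected, and $\pi_1(M'_g(\C))$ surjects onto the pointed mapping class group.

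Consider geometrically connected $G$-torsors on these curves, trivialized at the marked point. They have no nontrivial automorphisms, and they are classified by a finite \'etale scheme $H_g\to M_g'$, \emph{cf.} \cite[XIII]{SGA1}. Its fiber at a complex point is the set of surjections $\pi_1(\Sigma_g)\to G$. The universal curve $\pi:\mathcal{C}\to H_g$ carries a universal $G$-torsor.

The following lemma is the unbranched form of the description of the Galois action on components of Hurwitz spaces by lifting invariants; see \cite{Wood} for branched covers.

\begin{lem}\label{component}
Let $g$ be as in Theorem \ref{stable}, so that the connected components of $H_g(\C)$ correspond to the elements of $H_2(G,\Z)$. If $x\in H_2(G,\Z)$ is killed by $n$, the component corresponding to $x$ is defined over $k$.
\end{lem}

\begin{proof}
A point $h\in H_g(\bar k)$ defines a homomorphism
$$\theta_h:H^2(G,\Q/\Z)\longrightarrow H^2(\mathcal{C}_h,\Q/\Z)=\Q/\Z(-1).$$
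The map $h\mapsto\theta_h$ is constant on connected components and commutes with $\Gal(\bar k/k)$. Our complex embedding identifies $\Q/\Z(-1)$ with $\Q/\Z$. Then $\theta_h$ becomes evaluation at the class in $H_2(G,\Z)$ attached to $h$, so $\theta_h$ determines the component of $h$.

On the component corresponding to $x$, the homomorphism $\theta_h$ takes its values in the $n$-torsion of $\Q/\Z(-1)$. The Galois action on this subgroup is trivial, since $\mu_n\subset k$. The component is therefore stable under $\Gal(\bar k/k)$.
\end{proof}

\subsection{Proof of Theorem A}

The class $c$ lies in the direct summand $H^3(G,\mu_n)$ of $H^3(G,\mu)$. Choose a generator of $\mu_n$. It gives an exact sequence of trivial modules
$$0\longrightarrow\mu_n\longrightarrow\Q_\ell/\Z_\ell\xrightarrow{\ n\ }\Q_\ell/\Z_\ell\longrightarrow0,$$
whose connecting maps we denote by $\delta$. Recall that
$$H^i(G,\Q_\ell/\Z_\ell)=\Hom(H_i(G,\Z),\Q_\ell/\Z_\ell).$$

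\medskip
\emph{First case: $c$ has nonzero image in $H^3(G,\Q_\ell/\Z_\ell)$.}
Choose $z\in H_3(G,\Z)$ with $c(z)\neq0$, and let $N\to S^1$ be given by Lemma \ref{bundle}. This bundle with section is the pull-back of the universal pointed curve along a loop in $M_g'(\C)$. The torsor on $N$, trivialized along the section, lifts the loop to a closed loop $\gamma$ in $H_g(\C)$. The universal torsor pulls back to the given torsor on $N$.

Integration along the fibers gives a class
$$\pi_*c_{\mathcal{C}}\in H^1(H_g,R^2\pi_*\mu_n)=H^1(H_g,\Z/n).$$
Its value on $\gamma$ is, up to a unit, $c(z)$. So the class is nonzero on some connected component $H$ of $H_g$.

Extend $H$, the curve and the torsor over a connected smooth scheme $\mathcal{H}$ of finite type over $O_k[1/\ell]$. Then $\pi_*c_{\mathcal{C}}$ is a nontrivial character of $\pi_1(\mathcal{H})$. By the Chebotarev density theorem for normal schemes of finite type over $\Z$ \cite{SerreZeta}, it is nonzero on the Frobenius element of some closed point $y$. The formation of $\pi_*$ commutes with base change. Hence $c_\Gamma\neq0$ for $\Gamma=\mathcal{C}_y$.

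\medskip
\emph{Second case: $c=\delta b$ with $b\in H^2(G,\Q_\ell/\Z_\ell)$.}
Since $c\neq0$, the class $b$ is not divisible by $n$. By duality of finite abelian groups, there is an $x\in H_2(G,\Z)$ with $nx=0$ and $b(x)\neq0$. Lemma \ref{component} gives a geometrically connected component $H$ of some $H_g$, defined over $k$, which corresponds to $x$.

Extend $H$, the curve and the torsor over a connected smooth $O_k[1/\ell]$-scheme $\mathcal{H}$ of finite type. The class $b$ defines a section of the locally constant sheaf $R^2\pi_*(\Q_\ell/\Z_\ell)$ on $\mathcal{H}$. It is nonzero at complex points, and hence nonzero at every point.

As $\mu_{\ell n}\not\subset k$, there are infinitely many primes $\fq$ of $k$ whose norm $q$ satisfies
$$q\equiv1\pmod n,\qquad q\not\equiv1\pmod{\ell n}.$$
By the Lang--Weil estimates, $\mathcal{H}$ has a point $y$ over the residue field $\F_q$ of one of them. Put $\Gamma=\mathcal{C}_y$. The class $b_\Gamma$ has nonzero image in
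$$H^2(\Gamma_{\overline{\F}_q},\Q_\ell/\Z_\ell)^{\Gal(\overline{\F}_q/\F_q)}=\big(\Q_\ell/\Z_\ell(-1)\big)^{\Gal(\overline{\F}_q/\F_q)}.$$
By the choice of $q$, this group is killed by $n$. So $b_\Gamma$ is not divisible by $n$ in $H^2(\Gamma,\Q_\ell/\Z_\ell)$, and $c_\Gamma=\delta(b_\Gamma)\neq0$. \qed

\section{Chern--Simons invariants, from curves to number fields}\label{passage}

Theorem B is proved in three steps. In \S\ref{reciprocity} we show that, on an arithmetic surface with a $G$-torsor, the invariants come from a homomorphism defined on the Picard group. In \S\ref{surface} we construct a surface containing the curves of Theorem A. In \S\ref{moving} we represent divisor classes by horizontal prime divisors. These steps are combined in \S\ref{proofB}.

\subsection{Invariance under linear equivalence}\label{reciprocity}

Let $f:S\to B$ be an arithmetic surface with a $G$-torsor. A horizontal prime divisor $D$ with function field $K$ has normalization $X_K$. The torsor thus defines, up to conjugacy, a homomorphism $\rho_D:\pi_1(X_K)\to G$.

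The next proposition belongs to the duality theory of arithmetic surfaces, \emph{cf.} Saito \cite{Saito}. We give a direct proof, which also takes care of the primes dividing $w$.

\begin{prop}\label{sigma}
There is a homomorphism $\sigma:\Pic(S)\to\Ori(G,k)$ with the following properties.
\begin{enumerate}
\item For every horizontal prime divisor $D$, we have $\sigma(\cO(D))=\CS(\rho_D)$.
\item Let $c\in H^3(G,\mu)$ have $\ell$-power order. Let $\Gamma$ be a vertical prime divisor of characteristic different from $\ell$, at whose generic point $f$ is smooth. If $c_\Gamma\neq0$, then $\sigma(\cO(\Gamma))(c)\neq0$.
\end{enumerate}
\end{prop}

\begin{proof}
We define $\sigma$ on each primary part of $H^3(G,\mu)$. Fix $\ell$, let $\Lambda$ be the $\ell$-primary part of $\mu$, and let $n$ be its order. Put $U=\Spec O_k[1/\ell]$. We write $j$ for the inclusion $U\subset B$ and for its base changes. Over $U$, the constant sheaf $\Lambda$ is the sheaf $\mu_n$.

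\medskip
\emph{Construction.}
Let $c\in H^3(G,\Lambda)$. The reduced complement of $S_U$ in $S$ is a scheme of dimension $1$ and characteristic $\ell$. By the Artin--Schreier sequence, its group $H^3(-,\Lambda)$ vanishes. Hence $c_S$ lifts to a class
$$\alpha\in H^3(S,j_!\mu_n)=H^3(B,j_!Rf_*\mu_n),$$
the equality being proper base change.

Since $f$ is flat of relative dimension $1$, there is a trace morphism $\Tr_f:Rf_*\mu_n[2]\to\Z/n$ over $U$. It is compatible with base change and with open immersions \cite[XVIII, Th\'eor\`eme 2.9]{SGA4}. For $L\in\Pic(S)$, the class $c_1(L)\in H^2(S_U,\mu_n)$ gives a morphism over $U$
$$t_L:Rf_*\mu_n\xrightarrow{\ \cup\, c_1(L)\ }Rf_*\mu_n^{\otimes2}[2]\xrightarrow{\ \Tr_f\ }\mu_n.$$
Let $\langle L,\alpha\rangle$ be the image of $\alpha$ under
$$H^3(B,j_!Rf_*\mu_n)\xrightarrow{\ j_!t_L\ }H^3(B,j_!\mu_n)\longrightarrow H^3(B,\Gm)\xrightarrow{\ \tr_k\ }\Q/\Z.$$
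This is additive in $L$. We compute it when $L=\cO(D)$ for a prime divisor $D$. If $D$ has characteristic $\ell$, then $t_L=0$.

Otherwise, let $\iota:D_U\to S_U$ be the inclusion and put $g=f\circ\iota$. The class $c_1(L)$ lifts to the cycle class
$$\mathrm{cl}(D)\in H^2_{D_U}(S_U,\mu_n)=\Hom(\iota_*\Z/n,\mu_n[2]).$$
Therefore $t_L$ is the restriction $Rf_*\mu_n\to Rg_*\mu_n$, followed by a morphism
$$u_D:Rg_*\mu_n\longrightarrow\mu_n$$
obtained from $\mathrm{cl}(D)$ and $\Tr_f$.

\medskip
\emph{Horizontal divisors.}
Suppose that $D$ is horizontal, with function field $K$. Then $g$ is finite, so $u_D$ is a homomorphism of sheaves. Its target is a constant sheaf on the normal scheme $U$, so it is determined by its geometric generic stalk. On that stalk it is the product map, because the class of a point on a smooth curve has trace $1$.

It follows that $u_D$ is the pull-back to the normalization $X_K\times_BU$, followed by the norm. The pull-back of $\alpha$ to $H^3(X_K,j_!\mu_n)$ is a lift of $\rho_D^*c$. By (T1) we obtain
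\begin{equation}\label{horizontal}
\langle\cO(D),\alpha\rangle=\tr_k(N_{K/k}\,\rho_D^*c)=\CS(\rho_D)(c).
\end{equation}

\medskip
\emph{Vertical divisors.}
Suppose that $D=\Gamma$ lies over a closed point $i:\fq\to U$ with residue field $\kappa$, and write $g=i\circ g_0$. The class of $\fq$ identifies $Ri^!\mu_n$ with $\Z/n[-2]$. By adjunction, $u_\Gamma$ corresponds to a morphism $Rg_{0*}\mu_n\to\Z/n[-2]$. The source has no cohomology in degrees $>2$, so this morphism amounts to a homomorphism
$$v_\Gamma:R^2g_{0*}\mu_n\longrightarrow\Z/n.$$
Thus $\langle\cO(\Gamma),\alpha\rangle$ is the image of $c_\Gamma$ under
\begin{equation}\label{vertical}
H^3(\Gamma,\mu_n)\to H^1(\kappa,R^2g_{0*}\mu_n)\xrightarrow{\ v_\Gamma\ }H^1(\kappa,\Z/n)=H^3_\fq(B,\mu_n)\to\Q/\Z.
\end{equation}

In all cases the value depends only on $c$, and not on the lift $\alpha$. Prime divisors generate $\Pic(S)$. So $\sigma(L)(c)=\langle L,\alpha\rangle$ is well defined and additive in both variables, and (1) is \eqref{horizontal}.

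We now prove (2). Let $S^0\subset S_U$ be the complement of the non-smooth locus of $f$ and of the other components of the fiber at $\fq$. The fiber $\Gamma^0$ of $S^0$ at $\fq$ is dense in $\Gamma$. Hence $R^2g_{0*}\mu_n$ is the cohomology with compact supports of $\Gamma^0$ in degree $2$. On $S^0$ we have $\mathrm{cl}(\Gamma)=f^*\mathrm{cl}(\fq)$. The projection formula and the compatibilities of the trace show that $v_\Gamma$ is, up to sign, the trace map of $\Gamma^0$ over $\kappa$.

In other words, $\pm v_\Gamma$ is the sum map from the free $\Z/n$-module on the geometric components of $\Gamma$. Frobenius permutes these components transitively. So $v_\Gamma$ induces an isomorphism on Frobenius coinvariants, that is, on $H^1(\kappa,-)$. The first arrow of \eqref{vertical} is bijective because $\kappa$ has cohomological dimension $1$. The last one is injective by (T2). Hence \eqref{vertical} is injective.
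\end{proof}

\subsection{An arithmetic surface through given curves}\label{surface}

We use the construction of Godeaux and Serre \cite{SerreTop} over $B$, imposing that the complete intersection contain the given curves.

\begin{prop}\label{existence}
Let $\Gamma_1,\dots,\Gamma_e$ be smooth projective connected curves over finite fields which are $O_k$-algebras, and let $\widetilde\Gamma_i\to\Gamma_i$ be $G$-torsors. There exist an arithmetic surface $f:S\to B$ and a $G$-torsor $\widetilde S\to S$ such that:
\begin{enumerate}
\item the curve $\widetilde S_k$ is geometrically connected;
\item $f$ has a section on which the torsor is trivial;
\item each $\Gamma_i$ is the normalization of a vertical prime divisor at whose generic point $f$ is smooth, and $\widetilde S$ pulls back to $\widetilde\Gamma_i$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $Z=B\sqcup\bigsqcup_i\Gamma_i$, with the torsor $\widetilde Z=(G\times B)\sqcup\bigsqcup_i\widetilde\Gamma_i$. The pull-back of a high power of an ample line bundle on $Z$ is a $G$-linearized very ample line bundle on $\widetilde Z$. For some $r\geqslant3$, its module of sections is a quotient of $V=O_k[G]^r$. We get an equivariant closed immersion of $\widetilde Z$ into $P=\PP(V)$, a projective space over $B$ of relative dimension $N=r|G|-1$.

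Let $P^\circ\subset P$ be the open subscheme on which $G$ acts freely. It contains $\widetilde Z$. Let $\gamma\in G$ have order $a\geqslant2$. The module $V$ is free of rank $r|G|/a$ over $O_k[\langle\gamma\rangle]$. So in every characteristic, each eigenspace of $\gamma$ has dimension $r|G|/a$. Therefore
$$\dim(P\setminus P^\circ)\leqslant r|G|/2\leqslant N-2.$$
The quotient $Y=P/G$ is projective over $B$. Its open subscheme $Y^\circ=P^\circ/G$ is smooth over $B$, and $P^\circ\to Y^\circ$ is a $G$-torsor. The scheme $Z$ is a closed subscheme of $Y$ contained in $Y^\circ$, and the torsor restricts to $\widetilde Z$.

Let $I$ be the ideal sheaf of $Z$, fix a very ample line bundle $\cO_Y(1)$, and choose closed points $z_i\in\Gamma_i$. We construct successively sections $F_\nu\in H^0(Y,I(m_\nu))$ for $1\leqslant\nu\leqslant N-1$. Writing $Y_\nu$ for the zero scheme of $F_1,\dots,F_\nu$, we require that:
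\begin{enumerate}
\item[(a)] $F_\nu$ does not vanish identically on any irreducible component of $Y_{\nu-1}\setminus Y^\circ$;
\item[(b)] at each $z_i$, the relative differentials of $F_1,\dots,F_\nu$ are linearly independent;
\item[(c)] the generic fiber of $Y_\nu\cap Y^\circ$ is smooth of pure dimension $N-\nu$.
\end{enumerate}

For (a), it suffices to prescribe a nonzero value at one closed point of each component; these points are not on $Z$. For (b), it suffices to prescribe the image of $F_\nu$ in $I(m_\nu)\otimes\kappa(z_i)$. A suitable image exists because the conormal space of $\Gamma_i$ in its fiber of $Y^\circ$ has dimension $N-1$. For $m_\nu$ large, Serre's vanishing theorem shows that these finitely many prescriptions can be met. They define a coset of a submodule of finite index, which is Zariski dense in $H^0(Y_k,I(m_\nu))$.

On the generic fiber, $Z$ is a single rational point. For $m_\nu$ large it is the only base point of the linear system, and a general member is transverse to $Y_{\nu-1}$ there. By Bertini's theorem, (c) holds on a nonempty Zariski open set of sections. So $F_\nu$ exists.

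By (a) and the dimension bound, $Y_{N-1}$ is contained in $Y^\circ$. By (c), its generic fiber $C$ is a smooth projective curve. The inverse image of $C$ in $P_k$ is a complete intersection of positive dimension, so it is geometrically connected.

Let $S_0$ be the closure of $C$ in $Y$. It contains the section $B\subset Z$. By (b), $Y_{N-1}$ is smooth over $B$ of relative dimension $1$ at each $z_i$. So $S_0$ coincides with $Y_{N-1}$ near $z_i$. In particular $S_0$ contains $\Gamma_i$, and is smooth over $B$ at the generic point of $\Gamma_i$.

By Lipman's theorem \cite{Lipman}, there is a projective desingularization $S\to S_0$ which is an isomorphism over the regular locus. The section and the curves $\Gamma_i$ lift to $S$. We take for $\widetilde S$ the pull-back of $P^\circ\to Y^\circ$.
\end{proof}

\subsection{Horizontal prime divisors in a given class}\label{moving}

In the arithmetic of $0$-cycles, one adjusts the degree of a cycle by adding multiples which the invariants do not see. One then replaces the cycle by a single closed point, using a Hilbert irreducibility theorem with local conditions. For this technique see Liang \cite[\S\S3.2--3.4]{Liang}, and Ekedahl \cite{Ekedahl} for the irreducibility theorem. We use it here and in \S\ref{proofB}. In our setting we must also prevent vertical components at all primes, since they change the invariants.

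\begin{prop}\label{prime}
Let $S$ be an arithmetic surface, and let $\widetilde S\to S$ be a $G$-torsor with $\widetilde S_k$ geometrically connected. Let $L,A\in\Pic(S)$ with $A$ ample. For all sufficiently large $m$, and for every finite extension $k'/k$, there is a horizontal prime divisor $D$ such that:
\begin{enumerate}
\item $\cO(D)\simeq L\otimes A^{m}$, and $\rho_D$ is surjective;
\item the function field $K$ of $D$ is linearly disjoint from $k'$ over $k$;
\item $K/k$ has degree $d=\deg(L\otimes A^m)$, and its Galois closure has group $S_d$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $T$ be the finite set of primes of $k$ at which the fiber of $S$ is not integral. Mark a closed point on each irreducible component of each of these fibers. For $m$ large, $L\otimes A^m$ is very ample and has a section which is nonzero at all the marked points. Put $E=H^0(S,L\otimes A^m)$, a finitely generated projective $O_k$-module. For $\fp\notin T$, the divisor of a section contains the fiber at $\fp$ if and only if the section lies in $\fp E$.

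A general pencil of hyperplane sections of $S_k$ has no base point and has simple branching. Its geometric monodromy group is transitive and generated by transpositions, so it is $S_d$. Finitely many compatible congruence conditions define a Zariski dense subset of $E\otimes k$. We can therefore choose first $e_0\in E$ and then $e_1\in E$, spanning such a pencil, so that:
\begin{itemize}
\item $e_0$ is nonzero at all the marked points;
\item $e_1\notin\fp E$ for each $\fp$ in the finite set $T_0=\{\fp:e_0\in\fp E\}$.
\end{itemize}
The sets $T$ and $T_0$ are disjoint.

Let $T'\supset T\cup T_0$ be a finite set of primes outside which $e_0$ and $e_1$ are linearly independent modulo $\fp$. Consider the $t\in O_k$ such that
$$t\equiv1\pmod\fp\quad(\fp\in T_0),\qquad t\equiv0\pmod\fp\quad(\fp\in T'\setminus T_0).$$
For such $t$, the section $e_0+te_1$ is nonzero at the marked points, and it lies in no submodule $\fp E$. Its divisor $D_t$ thus has no vertical component.

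The generic fiber of $D_t$ is the fiber at $t$ of $\varphi=-e_0/e_1:S_k\to\PP^1_k$. Apply Lemma \ref{HIT} to the Galois closure of $\varphi$ and to the composite
$$\widetilde S_k\otimes_kk'\longrightarrow S_k\xrightarrow{\ \varphi\ }\PP^1_k,$$
whose source is integral. We find a $t$ satisfying the congruences for which both fibers are spectra of fields. The second fiber shows that $D_t$ is a prime divisor, that the torsor is connected over its function field $K$, and that $K\otimes_kk'$ is a field. The first fiber gives (3).
\end{proof}

\subsection{Proof of Theorem B}\label{proofB}

The group $H^3(G,\mu)$ is finite. For each of its nonzero elements of prime power order, choose a curve and a torsor as in Theorem A. Apply Proposition \ref{existence} to these curves. We obtain a surface $S$ with a torsor, and Proposition \ref{sigma} gives a homomorphism
$$\sigma:\Pic(S)\longrightarrow\Ori(G,k)=\Hom(H^3(G,\mu),\Q/\Z).$$
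A class which is nonzero on the normalization of a vertical divisor is nonzero on the divisor itself. So by Proposition \ref{sigma}(2), the annihilator of the image of $\sigma$ contains no nonzero element of prime power order. This annihilator is therefore zero, and $\sigma$ is surjective.

For each $s\in\Ori(G,k)$, choose $L_s\in\Pic(S)$ with $\sigma(L_s)=s$. Let $\Delta\subset S$ be the section of Proposition \ref{existence}(2), and let $A$ be an ample line bundle. We have $\sigma(\cO(\Delta))=0$, because $\rho_\Delta$ is trivial. We have $\sigma(A^w)=0$, because $w$ kills $\Ori(G,k)$. Hence every line bundle
$$L_s\otimes\cO(a\Delta)\otimes A^{wm},\qquad 0\leqslant a<w\deg A,\quad m\in\Z,$$
has image $s$ under $\sigma$. Its degree is $\deg L_s+a+mw\deg A$.

There are finitely many pairs $(s,a)$. So there is an $m_0$ such that Proposition \ref{prime} applies to all these line bundles with $m\geqslant m_0$. For $d$ larger than some $d_0$ and for every $s$, one of them has degree $d$ and image $s$. The proposition represents it by a horizontal prime divisor $D$ whose function field $K$ has the required properties and for which $\rho_D$ is surjective. Finally,
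$$\CS(\rho_D)=\sigma(\cO(D))=s$$
by Proposition \ref{sigma}(1). \qed

\subsection{Proof of the corollaries}

Take $k=\Q(\mu_n)$ if $n\geqslant3$, and $k=\Q(\sqrt{-2})$ if $n=2$. Then either $w=n$, or $n$ is odd and $w=2n$. In both cases $\mu_n$ is a direct summand of $\mu$. Every homomorphism on $H^3(G,\mu_n)$ thus extends to an orientation, and Theorem B gives Corollary \ref{cor1}.

For Corollary \ref{cor2}, take $n=p$ and $G=\Z/p$. Choose an orientation which is nonzero on $c$, and a large $d$ prime to $p$. Then $[K:\Q]=(p-1)d$ is prime to $p$. \qed

\section{Some remarks on the main results}\label{remarks}

\subsection{}
Theorem B gives a vanishing criterion over any totally imaginary base field. Let $n\mid w$ and $c\in H^3(G,\mu_n)$. Then $\CS_c$ vanishes for all unramified $G$-extensions of all finite extensions of $k$ if and only if $c$ maps to zero in $H^3(G,\mu)$.

\subsection{}
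Let $p$ be an odd prime and let $V$ be a finite-dimensional $\F_p$-vector space. For $G=\Hom(V,\F_p)$ we have
$$H^3(G,\F_p)=\textstyle\bigwedge^3V\oplus(V\otimes\beta V),$$
where $\beta$ is the Bockstein operator. Fix a primitive $p$-th root of unity. For $K\supset\mu_p$, write $\int$ for the resulting map $H^3(X_K,\F_p)\to\F_p$.

Let $\tau$ be an alternating trilinear form on $V$, and let $\lambda$ be a bilinear form on $V$. By Corollary \ref{cor1}, there exist a field $K\supset\mu_p$ and an injection $V\to H^1(X_K,\F_p)$ such that
$$\int x\cup y\cup z=\tau(x,y,z),\qquad\int x\cup\beta y=\lambda(x,y)\qquad(x,y,z\in V).$$
On a closed oriented $3$-manifold the second form is symmetric. Here it is arbitrary.

\subsection{}
This difference holds for general $G$. There is an exact sequence
$$0\longrightarrow H_3(G,\Z)/w\longrightarrow H_3(G,\Z/w)\longrightarrow H_2(G,\Z)[w]\longrightarrow0.$$
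Closed oriented $3$-manifolds realize exactly the subgroup on the left, whereas number fields realize the whole middle term. The two cases in the proof of Theorem A correspond to the two ends of this sequence.

\subsection{}
We have kept to Kim's original setting of totally imaginary fields, and we do not treat the variant with real places of \cite{LP}.

Our integer $d_0$ depends on $G$ and is not explicit. In particular, Theorem B says nothing about the distribution of orientations over Galois extensions of $k$ with a fixed group, which is the subject of \cite{SW}. We do not know the answer to the following question.

\begin{pb*}
For a fixed field $k$, can the integer $d_0$ in Theorem B be chosen independently of $G$?
\end{pb*}

\begin{thebibliography}{CKKPY}

\bibitem[AC]{AC} E.~Ahlqvist and M.~Carlson, \emph{The \'etale cohomology ring of the ring of integers of a number field}, Res. Number Theory \textbf{9} (2023).

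\bibitem[Al]{Alexander} J.~W.~Alexander, \emph{A lemma on systems of knotted curves}, Proc. Nat. Acad. Sci. USA \textbf{9} (1923), 93--95.

\bibitem[BCG+]{BCGKPT} F.~M.~Bleher, T.~Chinburg, R.~Greenberg, M.~Kakde, G.~Pappas and M.~J.~Taylor, \emph{Cup products in the \'etale cohomology of number fields}, New York J. Math. \textbf{24} (2018); arXiv:1705.07110.

\bibitem[BW]{BW} M.~Boileau and S.~Wang, \emph{Non-zero degree maps and surface bundles over $S^1$}, J. Differential Geom. \textbf{43} (1996), 789--806.

\bibitem[CKK+]{CKKPY} H.-J.~Chung, D.~Kim, M.~Kim, J.~Park and H.~Yoo, \emph{Arithmetic Chern--Simons theory II}, arXiv:1609.03012.

\bibitem[DT]{DT} N.~M.~Dunfield and W.~P.~Thurston, \emph{Finite covers of random 3-manifolds}, Invent. Math. \textbf{166} (2006), 457--521.

\bibitem[Ek]{Ekedahl} T.~Ekedahl, \emph{An effective version of Hilbert's irreducibility theorem}, S\'eminaire de Th\'eorie des Nombres, Paris 1988--1989, Birkh\"auser, 1990, 241--249.

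\bibitem[Ki]{Kim} M.~Kim, \emph{Arithmetic Chern--Simons theory I}, arXiv:1510.05818.

\bibitem[La]{Lang} S.~Lang, \emph{Fundamentals of Diophantine geometry}, Springer, 1983.

\bibitem[LP]{LP} J.~Lee and J.~Park, \emph{Arithmetic Chern--Simons theory with real places}, arXiv:1905.13610.

\bibitem[Lia]{Liang} Y.~Liang, \emph{Arithmetic of 0-cycles on varieties defined over number fields}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{46} (2013), 35--56.

\bibitem[Lip]{Lipman} J.~Lipman, \emph{Desingularization of two-dimensional schemes}, Ann. of Math. \textbf{107} (1978), 151--207.

\bibitem[LST]{LST} M.~Lipnowski, W.~Sawin and J.~Tsimerman, \emph{Cohen--Lenstra heuristics and bilinear pairings in the presence of roots of unity}, preprint, 2020.

\bibitem[Liv]{Livingston} C.~Livingston, \emph{Stabilizing surface symmetries}, Michigan Math. J. \textbf{32} (1985), 249--255.

\bibitem[Ma]{Mazur} B.~Mazur, \emph{Notes on \'etale cohomology of number fields}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{6} (1973), 521--552.

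\bibitem[Mi]{Milne} J.~S.~Milne, \emph{Arithmetic duality theorems}, second edition, BookSurge, 2006.

\bibitem[Sa]{Saito} S.~Saito, \emph{Arithmetic theory of arithmetic surfaces}, Ann. of Math. \textbf{129} (1989), 547--589.

\bibitem[SW]{SW} W.~Sawin and M.~M.~Wood, \emph{Distributions of unramified extensions of global fields}, arXiv:2602.21032.

\bibitem[Se1]{SerreTop} J.-P.~Serre, \emph{Sur la topologie des vari\'et\'es alg\'ebriques en caract\'eristique $p$}, Symposium internacional de topolog\'ia algebraica, Mexico, 1958, 24--53.

\bibitem[Se2]{SerreZeta} J.-P.~Serre, \emph{Zeta and $L$ functions}, Arithmetical Algebraic Geometry, Harper and Row, 1965, 82--92.

\bibitem[SGA1]{SGA1} A.~Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental}, Lecture Notes in Math. 224, Springer, 1971.

\bibitem[SGA4]{SGA4} M.~Artin, A.~Grothendieck and J.-L.~Verdier, \emph{Th\'eorie des topos et cohomologie \'etale des sch\'emas}, tome 3, Lecture Notes in Math. 305, Springer, 1973.

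\bibitem[Th]{Thom} R.~Thom, \emph{Quelques propri\'et\'es globales des vari\'et\'es diff\'erentiables}, Comment. Math. Helv. \textbf{28} (1954), 17--86.

\bibitem[Wo]{Wood} M.~M.~Wood, \emph{An algebraic lifting invariant of Ellenberg, Venkatesh, and Westerland}, Res. Math. Sci. \textbf{8} (2021).

\end{thebibliography}

\end{document}
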